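# Pinwheel scheduling near full density: one extra channel suffices, and Kawamura's conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Job $i$ must be served at least once in every $w_i$ consecutive steps, and each channel serves one job per step. Let $h=\sum_i 1/w_i$. We prove that $\lceil h\rceil+1$ channels always suffice. This is best possible and replaces the bound $h+O(\log h)$ of Bar-Noy and Ladner (2003). We also show that on one channel, with all windows at least $m$, the spare capacity needed to guarantee a schedule is $m^{-1+o(1)}$. The previous upper bound was $O(m^{-1/2})$. The spare capacity needed is not $O(1/m)$, which disproves Kawamura's minimum-period conjecture. The constructions use the discrepancy-dissipation idea from the matroid cups algorithm of Arndt, Moseley and Pruhs.

## 1. Introduction

An instance is a finite set of jobs with positive integer *windows* $w_i$. Its *density* is $h=\sum_i1/w_i$. A *$k$-channel schedule* serves at most $k$ jobs at each step $t=1,2,\dots$, and serves job $i$ at least once in every $w_i$ consecutive steps. A job may use different channels at different times. This is *windows scheduling* [2], and the case $k=1$ is *pinwheel scheduling* [9]. Clearly $k\ge h$ is necessary.

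### The number of channels

Bar-Noy and Ladner [2] showed that $\lceil h\rceil+O(\log h)$ channels suffice. To our knowledge this has not been improved. Bar-Noy, Ladner and Tamir [3] showed that items of sizes $1/w_i$ can be packed into $\lceil h\rceil+1$ unit bins, and left open whether scheduling can require more. It cannot.

**Theorem 1.** Every instance has a schedule on $\lceil h\rceil+1$ channels. The schedule can be generated deterministically in polynomial time per step.

This is tight for every value of $\lceil h\rceil$. The windows $2,3,6$, together with $H-1$ windows equal to $1$, have density $H$ and need $H+1$ channels. Deciding whether one channel suffices is NP-hard [12], and indeed PSPACE-complete [5]. So additive error one is also the best polynomial-time guarantee unless P = NP.

### The density gap

Let $G(m)$ be the supremum of $1-h$ over instances that have all windows at least $m$ and no one-channel schedule. Kawamura [10] proved that density at most $5/6$ always suffices on one channel. He closed his paper with the following conjecture.

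> **Conjecture [10].** An instance with smallest window $m$ has a one-channel schedule if $h\le 1-\frac{m-1}{m(m+1)}$.

The conjecture holds for $m\le3$ by [10], and for $m=4$ by Fujiwara, Gutowski, Ouchi and Wolff [6]. The best known general bounds were $G(m)=\Omega(1/m)$ and $G(m)=O(1/\sqrt m)$; see [7, 11, 14]. We improve both.

**Theorem 2.** For all sufficiently large $m$ and every $k\ge1$, an instance with all windows at least $m$ has a $k$-channel schedule if
$$h\le k-\frac{\exp\bigl(10\sqrt{\ln m\,\ln\ln m}\bigr)}{m}.$$

**Theorem 3.** $G(m)\ge(\ln m)^{1/2-o(1)}/m$. Kawamura's conjecture fails for every sufficiently large $m$.

In particular, $G(m)=m^{-1+o(1)}$.

### Method

Arndt, Moseley and Pruhs [1] split a schedule into fixed services and a fill, and generate the fill with a tree of Tijdeman clocks. Their key observation is that discrepancy *dissipates*. A child that receives a share $\alpha$ of a stream inherits only $\alpha$ times the stream's discrepancy, plus a constant.

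We use this to meet exact deadlines. Jobs with short windows get fixed periodic services. The unused slots form an irregular stream, which a Tijdeman clock and round-robin trees distribute to the other jobs. By dissipation, discrepancy $\sigma$ in this stream costs only $\sigma/W$ of a channel if those jobs have windows at least $W$. Each hand of the clock costs at most a further $1/W$. For Theorem 2 we use smooth numbers to keep the number of hands at $m^{o(1)}$ per scale.

Theorem 3 shows that a cost growing with the number of hands is unavoidable. Its proof is a separate Haar-function argument, in the spirit of Roth's method in discrepancy theory.

Round-robin trees are standard in this area [2, 10]. Low-discrepancy schedules were applied to pinwheel problems by Baruah and Lin [4].

## 2. Bundles and the clock lemma

A *stream* offers $S(t)\ge0$ slots at step $t$. We order its slots by time, breaking ties arbitrarily, and write $S(I)$ for the number of slots in an interval $I$ of steps. If a job receives several slots in one step, the extra ones stay idle.

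A *bundle of rate $x$* is a set of jobs together with a rule for distributing a sequence of slots among them. The rule must give job $i$ one of every $d_i$ consecutive slots, for some positive integer $d_i\le xw_i$. The *period* of the bundle is $1/x$. Every window in a bundle is at least its period.

We build bundles in three ways.

- A single job is a bundle of rate $1/w_i$.
- The rate of a bundle may be *raised*.
- Any $q$ bundles of the same rate $x$ may be *merged* into one of rate $qx$, by giving them slots in round-robin order. This multiplies each $d_i$ by $q$.

The *price* of a bundle is its rate plus the reciprocal of its smallest window.

We use Tijdeman's theorem [17]. Given $\alpha_1,\dots,\alpha_K\ge0$ with sum $1$, there is an infinite sequence over $\{1,\dots,K\}$ such that, for all $j$ and $N$, the number of occurrences of $j$ in the first $N$ terms differs from $\alpha_jN$ by less than $1$. For rational $\alpha_j$, a greedy rule generates it in polynomial time per term.

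**Lemma 4 (clock lemma).** Suppose $\sigma\ge0$ and $S(I)\ge\rho|I|-\sigma$ for every interval $I$. Suppose that jobs with windows at least $W$ are partitioned into bundles of total price $X\le\rho-\sigma/W$. Then these jobs can be scheduled in the slots of $S$.

*Proof.* Let bundle $j$ have rate $x_j$ and smallest window $m_j$. Distribute the slots of $S$ by Tijdeman's sequence with $\alpha_j=(x_j+1/m_j)/X$.

Let job $i$ belong to bundle $j$, and let $|I|=w_i$. Then $S(I)\ge(\rho-\sigma/W)w_i\ge Xw_i$. The number of slots that the bundle receives in $I$ is therefore strictly greater than
$$\alpha_jS(I)-2\ \ge\ x_jw_i+w_i/m_j-2\ \ge\ d_i-1.$$
So $I$ contains $d_i$ consecutive slots of the bundle, and one of them serves $i$. ∎

We also need the folding operation of [8, 10].

**Lemma 5 (folding).** Bundles of rates at most $2z$ can be turned into bundles with rates in $[z,2z]$, increasing the total rate by at most $z$.

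*Proof.* While two rates are below $z$, take the two smallest, $x\le x'$, raise $x$ to $x'$, and merge the two bundles. At the end, raise any remaining rate below $z$ to $z$. After each step all rates are at least $x'$. Hence the raises run over non-overlapping subintervals of $[0,z]$. ∎

## 3. One extra channel suffices

Let $p_1<p_2<\cdots$ be the primes, and let $p(w)$ be the smallest prime factor of $w$. Put
$$\kappa(w)=\frac{p(w)-1}{w(w-1)}.$$
For prime $w$ this equals $1/w$.

**Lemma 6 (carrying).** Let $Q$ be a set of integers greater than $1$. Bundles with integer periods at most $W$ can be turned into bundles of period $1$ and, for each $q\in Q$, fewer than $p(q)$ bundles of period $q$. The total rate increases by at most $\sum_{2\le w\le W,\ w\notin Q}\kappa(w)$.

*Proof.* For $w=\lfloor W\rfloor,\dots,2$, merge the bundles of period $w$ in groups of $p(w)$. The merged bundles have integer period $w/p(w)$, and at most $p(w)-1$ bundles are left over. If $w\in Q$, keep them. Otherwise raise their rates to $1/(w-1)$, at a cost of at most $\kappa(w)$. ∎

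**Lemma 7.** Let $W\ge28$. Jobs with windows at least $W$ and density $f\le W/9+1/W$ can be partitioned into bundles of total price at most $f+\frac13+\frac{1.8}{W}$.

*Proof.* Fold so that all rates lie in $[1/(2W),1/W]$. The total rate becomes
$$f'\le f+\frac1{2W}\le\frac W9+\frac3{2W}.$$
Put $\delta=3/W$, and consider the grid $\{e^{\delta(j+U)}:j\in\mathbb Z\}$ with $U$ uniform in $[0,1]$. Raise each rate to the next grid point or to $1/W$, whichever is smaller. Then merge bundles of equal rate.

The expected total rate is at most $f'(e^\delta-1)/\delta\le f'(1+\delta/2+\delta^2/5)$. A bundle merged from bundles of rate $z$ has all windows at least $1/z$, so its price exceeds its rate by at most $z$. The expected sum of the grid points in $[1/(2W),1/W]$ is $1/(2W\delta)=1/6$. Also
$$f'\Bigl(\frac\delta2+\frac{\delta^2}5\Bigr)\le\frac16+\frac{0.2}W+\frac{0.09}W.$$
The expected total price is thus at most $f+\frac13+(0.5+0.29+1)/W$. ∎

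We will apply Lemma 6 with $Q_s=\{4,p_1,\dots,p_s\}$. Define
$$\lambda=\sum_{2\le w\le W,\ w\notin Q_s}\kappa(w),\qquad \sigma=\frac34+\sum_{i=2}^s\Bigl(1-\frac1{p_i}\Bigr).$$

**Lemma 8.** For every real $W\ge28$ there is an $s$ such that
$$\lambda+\frac13+\frac{\sigma+1.8}{W}\le1 \tag{1}$$
and
$$\lambda+\sigma<\frac W9+2. \tag{2}$$

*Proof.* For $W<61$, direct summation gives the following upper bounds. They imply both inequalities.

| Range of $W$ | $s$ | $\lambda$ (composite terms + prime terms) | $\sigma$ | Left side of (1) |
|---|---|---|---|---|
| $[28,37)$ | 5 | $0.153+0.299$ | $3.983$ | $0.992$ |
| $[37,47)$ | 6 | $0.159+0.297$ | $4.906$ | $0.971$ |
| $[47,61)$ | 7 | $0.167+0.295$ | $5.848$ | $0.959$ |

Now let $W\ge61$ and $s=\lfloor W/9+2.4\rfloor$. Then $s\ge9$, which gives $\sigma\le s-1.2$.

*Composite terms.* The even $w\ge6$ contribute at most $\ln2-7/12<0.11$ to $\lambda$. An odd composite is $w=pj$ with $p=p(w)$ and $j\ge p$ odd. Since $w-1\ge w(1-p^{-2})$, we have $\kappa(w)\le1/((p+1)j^2)$. The sum over odd $j\ge p$ is at most $1/(2(p^2-1))$. Summing this over all odd $p\ge3$ gives $1/8$. So composites contribute less than $0.235$.

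*Prime terms.* We have $\pi(x)\le(x+13)/4$ for $x\ge1$, and hence $p_i\ge4i-13$. For $x\ge152$ this follows from $\pi(x)<1.25506\,x/\ln x$ [16]. Below $152$ it is checked from the list of primes.

The function $\varphi(x)=\max(1/x-1/W,0)$ is convex and nonincreasing on $x>0$. Also $4s-11>4W/9-5.4\ge W/3$. Therefore
$$\sum_{i>s}\varphi(p_i)\le\sum_{i>s}\varphi(4i-13)\le\frac14\int_{W/3}^\infty\varphi=\frac{\ln3-2/3}{4}<0.108.$$
It follows that
$$\frac sW+\sum_{i>s,\ p_i\le W}\frac1{p_i}=\frac{\max(s,\pi(W))}{W}+\sum_{i>s}\varphi(p_i)\le\frac14+\frac{3.25}W+0.108.$$
The left side of (1) is thus at most $0.235+\frac14+0.108+\frac13+\frac{3.85}{61}<0.99$.

Finally, (1) gives $\lambda<2/3$. So $\lambda+\sigma<s-0.5<W/9+2$. ∎

### Proof of Theorem 1

Let $k=\lceil h\rceil+1$, so that $h\le k-1$.

**Case 1: the jobs with windows greater than $28$ have density at most $28/9$.** Fold these jobs into bundles with periods in $[14,28]$, and round the periods down to integers. The total rate increases by at most
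$$\frac1{28}+\frac1{14}\Bigl(\frac{28}9+\frac1{28}\Bigr)<0.261.$$
Apply Lemma 6 with $Q=\emptyset$ to these bundles and the remaining jobs. This costs at most $\sum_{w=2}^{28}\kappa(w)<1.727$. All bundles now have rate $1$. Their number is less than $h+2\le k+1$, so each can have its own channel.

**Case 2: the jobs with windows greater than $28$ have density more than $28/9$.**

*Splitting the jobs.* Order the windows as $w_1\ge\dots\ge w_n$, and set $w_{n+1}=0$ and $f_j=\sum_{i\le j}1/w_i$. Let $j\ge1$ be least with $f_j\ge w_{j+1}/9$. Then $f_{j-1}<w_j/9$.

Call the first $j$ jobs *flexible* and the others *rigid*. Put $f=f_j$ and $W=\min(w_j,9f)$. Flexible windows are at least $W$, rigid windows are at most $W$, and
$$W/9\le f\le W/9+1/W.$$
Moreover $W\ge28$. Otherwise all jobs with windows greater than $28$ would be flexible. Their density would be at most $f<28/9$ if $W=9f$, and at most $f_{j-1}<28/9$ if $W=w_j$.

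Choose $s$ by Lemma 8.

*The rigid jobs.* Apply Lemma 6 with $Q_s$ to the rigid jobs. The resulting bundles have total rate $h'\le h-f+\lambda$. We give each bundle of period $q$ one residue class of steps modulo $q$. This serves its job $i$ once in every $qd_i\le w_i$ steps. The classes are chosen as follows.

- For an odd prime $q$ with $r<q$ bundles, use the $r$ classes of steps $t$ at which $\lfloor rt/q\rfloor$ increases. An interval $I$ contains at most $\lceil r|I|/q\rceil\le r|I|/q+1-1/q$ such steps.
- There is at most one bundle of period $2$ and at most one of period $4$. Give them the classes $0\bmod2$ and $1\bmod4$. Their combined use of an interval $I$ exceeds their combined rate times $|I|$ by at most $3/4$.

Including the bundles of period $1$, the number $A(I)$ of slots used in $I$ satisfies
$$A(I)\le h'|I|+\sigma.$$
By (2), the number used in a single step is at most
$$h'+\sigma\le k-1-f+\lambda+\sigma<k+1.$$
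This number is an integer, so it is at most $k$.

*The flexible jobs.* The unused slots form a stream with
$$S(I)=k|I|-A(I)\ge(f+1-\lambda)|I|-\sigma.$$
By Lemma 7 and (1), the flexible jobs can be bundled at total price at most $f+1-\lambda-\sigma/W$. Lemma 4 schedules them.

**Running time.** In Case 2 we have $W\le9n$, so carrying takes polynomial time. To derandomize Lemma 7, sort the folded bundles by rate. Use dynamic programming to partition them into consecutive groups minimizing $\sum(\text{group size}+1)\cdot(\text{largest rate in the group})$. The proof of Lemma 7 bounds this minimum. The schedule is then generated by residue counters, round-robin counters and one Tijdeman clock with rational shares, called at most $k\le n+1$ times per step. ∎

## 4. The upper bound on the density gap

Write $\ell(M)=\sqrt{\ln M\ln\ln M}$. An integer is *$y$-smooth* if it has no prime factor greater than $y$. Konyagin and Pomerance [13] proved that, for $X\ge4$ and $2\le y\le X$, at least $X^{1-\ln\ln X/\ln y}$ positive integers up to $X$ are $y$-smooth.

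**Lemma 9.** Let $M$ be a sufficiently large integer. Jobs with windows in $[M,2M)$ and density $f$ can be partitioned into bundles of total price at most $f+e^{9\ell(M)}/M$.

*Proof.* Put $\ell=\ell(M)$, $y=e^{\ell}$ and $D=e^{5\ell}$. The *overhead* of a bundle is its price minus the density of its jobs.

While there are $w$ jobs with the same window $w$, merge them into a bundle of rate $1$. Merge all these bundles into one, which has overhead at most $1/M$. Fewer than $2M^2$ jobs remain.

*Claim. If $n\ge2D$ jobs remain, then at least $\frac12e^{-3\ell}n$ of them form a bundle with overhead at most $(D+1)/M$.*

Let $N=n/D$, so that $4\le2N\le M^2$. At least $Ne^{-(2+o(1))\ell}$ integers up to $2N$ are $y$-smooth. This follows from the cited bound if $y\le2N$, and is trivial otherwise. Multiplication by a suitable power of $2$ maps these integers into $(N,2N]$, and the map is at most $(1+\log_2 2N)$-to-one. As $\ln M=e^{o(\ell)}$, the interval $(N,2N]$ also contains at least $Ne^{-(2+o(1))\ell}$ smooth integers.

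Choose $u\in[N/(2M),4N/M]$ with $\ln u$ uniform. Call a job of window $w$ *good* if $\lfloor wu\rfloor$ is a $y$-smooth integer in $(N,2N]$. The range of $wu$ contains $[N,4N]$. So for each integer $j\in(N,2N]$,
$$\Pr[\lfloor wu\rfloor=j]=\frac{\ln(1+1/j)}{\ln8}\ge\frac1{6N}.$$
Each job is therefore good with probability at least $e^{-3\ell}$. Fix $u$ for which at least $e^{-3\ell}n$ jobs are good.

Raise the rate of each good job to $u/j$, where $j=\lfloor wu\rfloor$. Each raise is $(wu-j)/(jw)<1/(NM)$, so the raises total at most $D/M$.

For $j=\lfloor2N\rfloor,\dots,2$, merge the bundles of rate $u/j$ in groups of $p(j)$. Dissolve the leftover bundles and return their jobs to the pool. Only smooth values of $j$ occur, so fewer than $y$ bundles are dissolved for each $j$. Their total rate is at most $yu\ln(2N)\le2yu\ln M$. Every good job contributes at least $u/(2N)$ to the rate of its bundle. Hence the number of returned jobs is at most
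$$4Ny\ln M=4ne^{-4\ell}\ln M\le\tfrac12e^{-3\ell}n.$$
All surviving bundles have rate $u$. Merging them proves the claim.

Apply the claim until fewer than $2D$ jobs remain. This takes at most $1+2e^{3\ell}\ln(2M^2)$ rounds. Make each remaining job its own bundle. The total overhead is at most
$$\frac{1+2D+(D+1)\bigl(1+2e^{3\ell}\ln(2M^2)\bigr)}M\le\frac{e^{9\ell}}M.\qquad∎$$

**Proof of Theorem 2.** Apply Lemma 9 with $M=m,2m,4m,\dots$. Since $\ell(2M)-\ell(M)\to0$, consecutive overhead bounds have ratio at most $2/3$ when $m$ is large. The total price is at most
$$h+3e^{9\ell(m)}/m\le h+e^{10\ell(m)}/m\le k.$$
Apply Lemma 4 with $S(t)=k$ and $\sigma=0$. ∎

## 5. Kawamura's conjecture is false

In the counterexample, almost all jobs have window $a$. There are also $K$ small classes whose windows fall short of $a$ by widely separated amounts. In $a$ steps, each class needs on average about half a service beyond one per job. Its actual number of extra services is an integer, so it must fluctuate or waste capacity. We show that the fluctuations of different classes cannot cancel.

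### A classical inequality

Let $a=2^\nu$, and consider functions $F(x,y)$ on $\{0,\dots,a-1\}^2$. All norms are taken with respect to uniform probability measures.

Let $E_l$ average $x$ over its dyadic block of length $2^l$. Put $\Delta_l=E_l-E_{l+1}$ for $0\le l<\nu$, and $\Delta_\nu=E_\nu$. Let $\Delta_{l,r}$ apply $\Delta_l$ in $x$ and $\Delta_r$ in $y$. These operators are mutually orthogonal projections that sum to the identity.

We use the unconditionality of the two-parameter Haar system. For $1<p<\infty$ there is a constant $\beta_p$, independent of $\nu$, such that
$$\Bigl\|\sum_{l,r}\mu_{l,r}\Delta_{l,r}F\Bigr\|_p\le\beta_p\|F\|_p\qquad\text{whenever all }|\mu_{l,r}|\le1. \tag{3}$$
Indeed, Paley's theorem [15] in each variable and Khintchine's inequality for products of signs give $\|F\|_p\asymp_p\|(\sum|\Delta_{l,r}F|^2)^{1/2}\|_p$, which implies (3). See also [18].

### The instance

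Fix $\varepsilon\in(0,1/2)$, and let $\nu$ be large. Put $a=2^\nu$ and $g=\lceil8\log_2\nu\rceil$. Let $K$ be the largest even integer with $3gK\le\nu/2$, so $K=\Theta(\nu/\log\nu)$. Put $C=\lfloor K^{1/2-\varepsilon}\rfloor$. For $1\le j\le K$, let
$$b_j=2^{3gj}\le\sqrt a,\qquad c_j=\frac{a}{2b_j}.$$
Class $j$ consists of $c_j$ jobs of window $a-b_j$. There are also $a-K/2-C-\sum_jc_j$ jobs of window $a$. The density is
$$h=1-\frac{K/2+C}{a}+\sum_{j=1}^K\frac1{2(a-b_j)}\le1-\frac{C-1}a. \tag{4}$$

**Proposition 10.** For sufficiently large $\nu$, this instance has no one-channel schedule.

*Proof.* Suppose it has one. The vector of times since each job's last service takes finitely many values, so there is a periodic schedule, say of period $P$.

We work with functions on $\mathbb Z/P\mathbb Z$. Let $(Tf)(t)=f(t+1)$ and $A_N=1+T+\dots+T^{N-1}$.

**Step 1: counting services.** Let $s_j$ be the indicator of the steps that serve class $j$. Define
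$$\Phi_j=A_as_j-c_j,\qquad u_j=A_{b_j}s_j,\qquad v_j=\Phi_j-u_j,\qquad f_j=\Phi_j-\tfrac12.$$
Any $a-b_j$ consecutive steps serve all of class $j$, so $v_j\ge0$. Any $a$ consecutive steps serve all jobs of window $a$. Hence
$$0\le u_j,v_j\le\Phi_j,\qquad \sum_j\Phi_j\le K/2+C\le K.$$
Since $\Phi_j$ is integer-valued, $|f_j|\ge1/2$ everywhere.

We have $\mathbb E s_j=(c_j+\mathbb E\Phi_j)/a$ and $K\le c_j$. Thus $1/(2b_j)\le\mathbb Es_j\le1/b_j$, and in particular $\mathbb Eu_j\ge1/2$. The function $\sum_jf_j$ is at most $C$ and has nonnegative mean. Therefore
$$\sum_j\|v_j\|_1\le C,\qquad \Bigl\|\sum_jf_j\Bigr\|_1\le2C.$$
Choose $p\in(1,2)$ with $1-1/p=\varepsilon/4$. The functions $v_j$ and $\sum_jf_j$ are bounded by $K$ in absolute value. Hölder's inequality gives
$$\sum_j\|v_j\|_p\le K^{\varepsilon/4}\sum_j\|v_j\|_1^{1/p}\le CK^{\varepsilon/2},\qquad \Bigl\|\sum_jf_j\Bigr\|_p\le2CK^{\varepsilon/4}. \tag{5}$$

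**Step 2: writing time in rows of length $a$.** For a function $f$ on $\mathbb Z/P\mathbb Z$, put
$$\tilde f(t,x,y)=f(t+x+ay),\qquad 0\le x,y<a.$$
Then $\tilde f$ has the same distribution as $f$. The operators $\Delta_{l,r}$ act on $(x,y)$, and (3) remains true after averaging over $t$.

Let $B_r=\sum_{0\le i<2^r}T^{ai}$. For fixed $(x,y)$, the function $\Delta_{l,r}\tilde f(\cdot,x,y)$ is, up to sign, a translate of $X_lY_rf$, where
$$X_l=\frac{A_{2^l}}{2^l}\cdot\frac{1-T^{2^l}}2,\qquad Y_r=\frac{B_r}{2^r}\cdot\frac{1-T^{a2^r}}2.$$
The second factor of $X_l$ is omitted when $l=\nu$, and that of $Y_r$ when $r=\nu$. All these factors commute and are contractions in $L^1$ and $L^\infty$.

We have $B_rA_a=A_{a2^r}$, and $(1-T^M)A_N=(1-T^N)A_M$ for all $M,N$. Hence
$$(1-T^{2^l})B_r\Phi_j=(1-T^{a2^r})A_{2^l}s_j. \tag{6}$$
The right side has $L^1$ norm at most $2^{l+1}/b_j$. So for $l<\nu$,
$$\|\Delta_{l,r}\tilde f_j\|_1\le2^{l-r}/b_j. \tag{7}$$
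The left side of (6) has $L^1$ norm at most $2^{r+1}K$. Applying $A_{b_j}$ to (6), we get for $r<\nu$
$$\|\Delta_{l,r}(\tilde u_j-\tfrac12)\|_1\le Kb_j2^{r-l}. \tag{8}$$
Finally, $X_\nu(u_j-\frac12)=a^{-1}A_{b_j}\Phi_j$, because $b_jc_j/a=1/2$. So for every $r$,
$$\|\Delta_{\nu,r}(\tilde u_j-\tfrac12)\|_1\le Kb_j/a\le K2^{-g}. \tag{9}$$

**Step 3: the classes occupy disjoint bands.** For class $j$, call a pair $(l,r)$

- *low* if $l<\nu$ and $l-r<3gj-g$;
- *central* if $l<\nu$ and $|l-r-3gj|\le g$;
- *high* otherwise.

No pair is central for two classes. Write $\tilde f_j=F_j+R_j$, where
$$F_j=\sum_{\text{central}}\Delta_{l,r}\tilde f_j,$$
$$R_j=\sum_{\text{low}}\Delta_{l,r}\tilde f_j+\sum_{\text{high}}\Delta_{l,r}(\tilde u_j-\tfrac12)+\sum_{\text{high}}\Delta_{l,r}\tilde v_j.$$
A high pair has either $l=\nu$, or $l-r>3gj+g$ and hence $r<\nu$. So by (7)–(9), every term in the first two sums of $R_j$ has $L^1$ norm at most $K2^{-g}$. Each such term is bounded by $K$. Its $L^2$ norm, and hence its $L^p$ norm, is therefore at most $K2^{-g/2}\le K\nu^{-4}$.

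Over all classes there are at most $K(\nu+1)^2$ such terms, so their $L^p$ norms total at most $1$. Bounding the third sum by (3) and (5) gives
$$\sum_j\|R_j\|_p\le1+\beta_pCK^{\varepsilon/2}. \tag{10}$$

**Step 4: random signs.** Let $\eta_1,\dots,\eta_K\in\{\pm1\}$. The central bands are disjoint, so (3) gives $\|\sum\eta_jF_j\|_p\le\beta_p\|\sum F_j\|_p$. By (5) and (10),
$$\Bigl\|\sum_j\eta_jf_j\Bigr\|_1\le\beta_p\Bigl\|\sum_jf_j\Bigr\|_p+(\beta_p+1)\sum_j\|R_j\|_p=O_\varepsilon\bigl(K^{1/2-\varepsilon/2}\bigr).$$
But $|f_j|\ge1/2$ everywhere. By Khintchine's inequality, the average of the left side over all choices of signs is $\Omega(\sqrt K)$. This is a contradiction for large $\nu$. ∎

**Proof of Theorem 3.** Given large $m$, choose $a=2^\nu\in[2m,4m)$. All windows of the instance are at least $a-\sqrt a\ge m$. By (4) and Proposition 10,
$$G(m)\ge\frac{C-1}{4m},\qquad C=\Theta\bigl((\ln m/\ln\ln m)^{1/2-\varepsilon}\bigr).$$
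As $\varepsilon$ is arbitrary, the stated bound follows.

Now add one job of window $m$. The instance still has no schedule, and its smallest window is exactly $m$. Once $C\ge9$, its density is at most
$$1-\frac1m<1-\frac{m-1}{m(m+1)}.$$
This contradicts the conjecture. ∎

Theorems 2 and 3 determine the exponent of $G(m)$. The exact growth of $mG(m)$ remains open, as does the smallest $m$ for which the conjecture fails.
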